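# Quasi-One-Dimensional Universality of Critical Finite-Size Amplitude Ratios in the Anisotropic Three-Dimensional Ising Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The simple-cubic Ising model with couplings $J_x,J_y,J_z$ is considered on periodic cylinders $n\times n\times\infty$ at its exact bulk critical temperature. Transfer-matrix data for $n\le4$ have indicated that two Privman–Fisher amplitude ratios cease to depend on $\varepsilon=J_x/J_z$ as $\varepsilon\to0$. This is proved here for every $n\ge3$, with an error $O(\varepsilon^2\ln^2\varepsilon)$. For the four-point ratio at any $J_y/J_x$, and for both ratios at $J_y=J_x$, the error grows only polynomially in $n$. The universality domain therefore contains widths up to a power of $J_z/J_x$. The critical temperature is determined to the same order. Sharp upper bounds on both ratios are obtained for all couplings, widths and temperatures.

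## I. Introduction

Yurishchev [1], continuing [2], studied the combinations

$$R_1=A_{\kappa''_{hh}}/A_\chi,\qquad R_2=A_{\chi^{(4)}}A_s/A_\chi^2 ,$$

from which the nonuniversal factors of the Privman–Fisher equations [3] cancel. He found that they become nearly independent of $\varepsilon=J_x/J_z$ when $\varepsilon$ is small, and that they are flat in $\lambda=J_y/J_x$ near $\lambda=1$. The evidence came from widths $n\le4$ at finite-size estimates of $T_c$, and the explanation was heuristic. A later calculation for $\lambda=1$ also stops at $n=4$ [4].

The natural reason for this behavior is the Hamiltonian limit [5], in which the transfer matrix becomes the evolution operator of a transverse-field Ising model. For a fixed width and a fixed effective coupling this is Trotter's formula. Two further things are needed for a statement about critical amplitudes. The bulk critical point must be located as accurately as Trotter's formula holds, which requires an estimate uniform in the volume. Also, the ratios contain energy denominators, for which general positivity arguments give only exponentially small lower bounds.

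The present paper supplies both. The first comes from a comparison of random-cluster models in the spirit of [6], carried to second order in the time step. The second comes from adapting the canonical paths of Jerrum and Sinclair, in the form given by McQuillan [7], to the Perron vectors of the two parity sectors.

Recent rigorous work in three dimensions concerns hyperscaling on the isotropic lattice [8] and the opposite limit of weakly coupled planes [9]. Absolute bounds on the renormalized coupling go back to Glimm and Jaffe [10]. We know of no earlier proof of the theorems below.

## II. Anisotropy Variables and Main Results

Let $n\ge3$, $N=n^2$ and $K_\alpha=J_\alpha/k_BT>0$. Let $\Lambda_1>\Lambda_2$ be the leading eigenvalues of the transfer matrix $\mathcal V(h)$ in a reduced field $h$. Put $f_n=N^{-1}\ln\Lambda_1$ and $\kappa=\ln(\Lambda_1/\Lambda_2)$. At $h=0$, with $\chi=\partial_h^2f_n$ and $\chi^{(4)}=-\partial_h^4f_n$,

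$$R_1=\frac{\partial_h^2\kappa}{N\chi},\qquad R_2=\frac{\kappa\,\chi^{(4)}}{N\chi^2}.$$

Introduce $\tau$ and $g$ by

$$e^{-2\tau}=\tanh K_z,\qquad K_x=\tau g,\qquad K_y=\tau\lambda g .$$

Let $X_u,Z_u$ be Pauli matrices on the $n\times n$ torus. Put $M=\sum_uZ_u$ and $V=\sum_{e=uv}j_eZ_uZ_v$, where $j_e=g$ on $x$ edges and $j_e=\lambda g$ on $y$ edges. Up to a factor $c(\tau)^N$,

$$\mathcal V(h)=e^{hM/2}e^{\tau V/2}e^{\tau\sum X_u}e^{\tau V/2}e^{hM/2}.\tag{1}$$

The limit $\tau\to0$ is governed by $H=-\sum_uX_u-V$. Equivalently, it is a ferromagnet with a continuous $z$ coordinate, called time, along which spins flip at rate one [11].

Let $g_0(\lambda)\in(0,\infty)$ be the coupling at which the susceptibility of this model on $\mathbb Z^2\times\mathbb R$ diverges. Likewise $T_c$ is the temperature at which the lattice susceptibility diverges, which is the Curie point [12]. Define

$$R_i^0(n,\lambda)=\lim_{\tau\to0}R_i\quad\text{at }g=g_0(\lambda).$$

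These numbers do not involve $\varepsilon$. Throughout, $\lambda$ lies in a fixed compact subset of $(0,\infty)$, and positive constants $c,C$ depend only on that set.

**Theorem 1.** For all sufficiently small $\varepsilon$ and all $n\ge3$, at $T=T_c$,

$$|R_2-R_2^0(n,\lambda)|\le Cn^{68}\,\varepsilon^2\ln^2\varepsilon,\tag{2}$$

$$|R_1-R_1^0(n,\lambda)|\le e^{Cn}\,\varepsilon^2\ln^2\varepsilon,\tag{3}$$

$$|R_i-R_i^0(n,1)|\le Cn^{224}\left(\varepsilon^2\ln^2\varepsilon+|\lambda-1|\right),\qquad i=1,2.\tag{4}$$

**Theorem 2.** With $W$ the Lambert function,

$$\frac{2J_z}{k_BT_c}=W\!\left(\frac{2g_0(\lambda)}{\varepsilon}\right)+O(\varepsilon^2\ln^2\varepsilon).$$

The asymptotic formula of Weng, Griffiths and Fisher [13], used in [1], has an undetermined $O(1)$ term. Theorem 2 identifies its limit as $\ln[2(1+\lambda)g_0(\lambda)]$.

**Theorem 3.** For all positive couplings, all $n$ and all $T$,

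$$0\le R_1\le2,\qquad 0\le R_2\le3\kappa\coth(\kappa/2)=6+O(\kappa^2).$$

The constants 2 and 6 cannot be lowered.

We use the Griffiths, Lebowitz and GHS inequalities [14], and the following facts about ferromagnets. Brackets denote zero-field averages. All these facts pass to the limit $\tau\to0$.

* **Even sets** [14]. If $|A|$ and $|B|$ are even, then
$$0\le\langle\sigma_A;\sigma_B\rangle\le\sum\langle\sigma_{A'}\sigma_{B'}\rangle\langle\sigma_{A\setminus A'}\sigma_{B\setminus B'}\rangle,$$
where the sum is over odd subsets $A'\subset A$ and $B'\subset B$.
* **Simon–Lieb inequality** [15]. If a set $\Sigma$ separates $x$ from $y$, then $\langle\sigma_x\sigma_y\rangle\le\sum_{b\in\Sigma}\langle\sigma_x\sigma_b\rangle_{\rm in}\langle\sigma_b\sigma_y\rangle$. Here "in" is the subsystem on the side of $x$.
* **Infrared bound** [16]. With periodic boundaries, the Fourier transform of the pair correlation is at most $[2K_\alpha(1-\cos k_\alpha)]^{-1}$ for each direction $\alpha$.
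* **Ding–Song–Sun inequality** [17]. The covariance of two spins in arbitrary external fields is at most their zero-field correlation.

## III. Formulas and Bounds for the Ratios

Put $\mathcal H=-\ln(\mathcal V(0)/\Lambda_1)$. For a set $A$ of torus sites let $|A\rangle=\prod_{u\in A}Z_u|\emptyset\rangle$, where $|\emptyset\rangle$ has all $X_u=1$. In this basis $\mathcal V(0)$ is nonnegative, and it is irreducible in each of the sectors $|A|$ even and $|A|$ odd.

Let $\psi_0$ and $\psi_1$ be the normalized Perron vectors of the two sectors, with projectors $P_0$ and $P_1$. Then $m=\langle\psi_0,M\psi_1\rangle>0$. Write $G$ for the pair correlation on the cylinder, and $G^+$ for that on the half-cylinder $t\ge0$ with a free end.

**Lemma 1.** The level of $\psi_1$ is $\kappa$, and every excited even level of $\mathcal H$ is at least $2\kappa$. Moreover $\kappa\le2\tau$, $m^2\ge N$, and

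$$\sum_uG^+\big((u,0),(0,t)\big)\ge e^{-\kappa t}.\tag{5}$$

*Proof.* Let $\kappa'$ be the level of $\psi_1$. Correlations between odd sets in layers $t$ apart are at most $e^{-\kappa't}$. Truncated correlations between even sets are therefore $O(e^{-2\kappa't})$. The vectors $\prod_{u\in A}Z_u\psi_0$ with $|A|$ even span the even sector, so its excited levels are at least $2\kappa'$. In particular $\kappa'=\kappa$.

Comparison with a single chain gives $e^{-\kappa t}\ge e^{-2\tau t}$.

Let $a(t)=\sum_wG\big((0,0),(w,t)\big)$, so that $a(t)e^{\kappa t}\to m^2/N$. Let $b(t)\le a(t)$ be the left side of (5). The Simon–Lieb inequality across a layer gives $a(t+t')\le b(t)a(t')$. Letting $t'\to\infty$ proves (5). Then $a(t)\ge e^{-\kappa t}$, so $m^2\ge N$. ∎

For operators, $\langle\cdot\rangle$ denotes the expectation in $\psi_0$. Let $S=\coth(\mathcal H/2)$ on the complement of $\psi_0$, with $S\psi_0=0$. Let $S'=\coth((\mathcal H-\kappa)/2)$ on the excited even levels and $S'=0$ elsewhere. Put $s=\coth(\kappa/2)$. By Lemma 1, $0\le S,S'\le s$.

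For either of the two leading eigenvalues $\Lambda$, second-order perturbation theory gives

$$\partial_h^2\ln\Lambda=\sum_l|M_l|^2\,\frac{\Lambda+\Lambda_l}{\Lambda-\Lambda_l},$$

where $M_l$ is the matrix element to the eigenvector $l$ of opposite parity. Hence

$$N\chi=\langle MSM\rangle,\qquad\partial_h^2\kappa=N\chi+sm^2-\langle\psi_1,MS'M\psi_1\rangle.\tag{6}$$

For the fourth derivative write $\Lambda_1(h)=\Lambda_1e^{p}$ and $\Theta=\tanh(hM/2)$. The eigenvalue equation is $e^{-\mathcal H-p}v=e^{-hM}v$. The substitution $v=(1+\Theta)w$ turns it into

$$\tanh\big((\mathcal H+p)/2\big)\,w=\Theta w.$$

Eliminate first the odd part of $w$ and then its even part orthogonal to $\psi_0$. This gives

$$p/2=\langle B\rangle+\langle BSB\rangle+O(h^6),\qquad B=\Theta\coth\big((\mathcal H+p)/2\big)\Theta .$$

Here

$$\langle B\rangle=\frac{h^2}4\langle MSM\rangle-\frac{h^4}{24}\langle M^3SM\rangle-\frac{ph^2}8\langle M(S^2-1)M\rangle+O(h^6).$$

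The coefficient of $h^4$ yields

$$N\chi^{(4)}=2\langle M^3SM\rangle+3\langle MSM\rangle\langle M(S^2-1)M\rangle-3\langle MSMSMSM\rangle.\tag{7}$$

*Proof of Theorem 3.* Since $sm^2\le\langle MSM\rangle$, Eq. (6) gives $R_1\le2$. For small $h$, the covariance of two layer magnetizations decays at exactly the rate $\kappa(h)$. By GHS this covariance is largest at $h=0$. Thus $\kappa(h)\ge\kappa(0)$ and $R_1\ge0$. The Lebowitz inequality gives $R_2\ge0$.

Put $a=\langle MSM\rangle$ and $q=\langle M^2\rangle\le a$. Put $x=(1-P_0)M^2\psi_0$ and $y=(1-P_0)MSM\psi_0$. Then

$$\langle M^3SM\rangle=qa+\langle x,y\rangle,\qquad\langle MSMSMSM\rangle\ge\|y\|^2,\qquad\langle MS^2M\rangle\le sa .$$

The Lebowitz inequality gives $\|x\|^2\le2q^2$, and $2\langle x,y\rangle-3\|y\|^2\le\|x\|^2/3$. Therefore

$$N\chi^{(4)}\le3sa^2-qa+\tfrac23q^2\le3sa^2,$$

which is the bound on $R_2$.

As $T\to0$ at fixed $n$, we have $\kappa\to0$ while all higher levels diverge. Then $S/s\to P_1$ and $S'/s\to0$, so $R_1\to2$ and $R_2\to6$. ∎

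The two-dimensional values quoted in [1], 1.962 and 5.797, lie within 2% and 4% of these bounds.

We next estimate how the ratios respond to a change of the Hamiltonian. Let $E_0<E_2$ be the two lowest even levels of $H$, and $E_1<E_3$ the two lowest odd levels. Put

$$\Delta=E_1-E_0,\qquad\delta=\min\{1,\,E_2-E_0,\,E_3-E_1\}.$$

Lemma 1 gives $\Delta\le2$ and $E_2-E_1\ge\delta/2$. Note that $\delta$ does not involve the possibly tiny splitting $\Delta$.

**Lemma 2.** Let $g,g'$ be bounded and $\tau\le1$, and put $\rho=\tau^2+|g-g'|+|\lambda-\lambda'|$. With $\delta$ and $\Delta$ taken at $(g',\lambda')$,

$$|R_i(\tau,g,\lambda)-R_i(0,g',\lambda')|\le Cn^{10}\rho\,\delta^{-2},\qquad i=1,2.\tag{8}$$

For $i=2$ the same holds with $\Delta$ in place of $\delta$.

*Proof.* The ratios are bounded by Theorem 3 and Lemma 1, so we may assume that the right side is small. Let $H_\tau$ be $-\tau^{-1}$ times the logarithm of (1) at $h=0$. The symmetric Baker–Campbell–Hausdorff formula gives

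$$\|H_\tau-H(g',\lambda')\|\le\eta:=CN^3\rho .$$

Put $D=S/s$ and $D'=S'/s$, both of norm at most one. Equations (6) and (7) become

$$R_1=1+\frac{m^2-\langle\psi_1,MD'M\psi_1\rangle}{\langle MDM\rangle},$$

$$R_2=\kappa s\,\frac{3\langle MDM\rangle\langle MD^2M\rangle-3\langle MDMDMDM\rangle+s^{-2}\big(2\langle M^3DM\rangle-3\langle MDM\rangle\langle M^2\rangle\big)}{\langle MDM\rangle^2}.$$

We have $\kappa s=2+O(\tau^2)$ and $s^{-2}=O(\tau^2)$. Up to errors $O(\tau^2N^2)$ in norm, and with all levels and projectors referring to $H_\tau$,

$$D=P_1+\Delta(H_\tau-E_0)^{-1}(1-P_0-P_1),\qquad D'=\Delta(H_\tau-E_1)^{-1}(P_{\rm even}-P_0).$$

At $\tau=0$ these formulas are exact. Both Hamiltonians preserve parity, and all energy denominators here are at least $c\delta$. Perturbation theory within each sector therefore shows that $\psi_0,\psi_1,D,D'$ change by at most $C\eta/\delta^2$.

Since $\|M\|=N$ and $\langle MDM\rangle\ge m^2\ge N$, the ratios change by at most $CN^2\eta/\delta^2$. This is (8).

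The ratio $R_2$ involves only $\psi_0$ and $D$, and up to the same error $D=\Delta(H_\tau-E_0)^{-1}(1-P_0)$. These denominators are at least $c\Delta$, which gives the last assertion. ∎

## IV. Level Spacings at the Critical Point

The critical coupling is located by the following statement, proved in the Appendix.

**Proposition 1.** For small $\tau$, the susceptibility of the infinite lattice is finite if $g<g_0e^{-C\tau^2}$ and infinite if $g>g_0e^{C\tau^2}$.

In the rest of this section $\tau=0$ and $g=g_0(\lambda)$. Put

$$\gamma=\min_{u,v}G^+\big((u,0),(v,0)\big).$$

**Lemma 3.** $\delta\ge c\,\gamma^3n^{-11}$.

*Proof.* Let $\psi$ be either Perron vector of $H$, with components $\psi(A)$ and energy $E$. We write $A+B$ for the symmetric difference of sets. Two properties of $\psi$ will be used.

(i) For every pair $p$ of sites, $\gamma\psi(A)\le\psi(A+p)\le\gamma^{-1}\psi(A)$.

(ii) There are weights $w\ge0$ with
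$$\psi(A)\psi(B)=\sum_{\mathcal M}w(A,B,\mathcal M),$$
the sum being over pairings $\mathcal M$ of $A+B$. They satisfy $w(A+p,B+p,\mathcal M)=w(A,B,\mathcal M)$ for every $p\in\mathcal M$.

Indeed, $\psi(A)$ is a limit of constant multiples of $\langle\sigma_A\sigma_Y\rangle$ in finite cylinders with free ends. The set $A$ lies in one end. The set $Y$ is empty, or is one site of the other end. So (i) is the second Griffiths inequality.

For (ii), expand the two correlations in edge sets $F,F'$ with weights $\prod\tanh K_e$. The odd vertices of $F+F'$ are $A+B$. For each possible $F+F'$, fix a decomposition into cycles and edge-disjoint paths. The paths define $\mathcal M$. Adding one path to both $F$ and $F'$ preserves $F+F'$ and the product of the weights, and it adds the path's endpoints to both $A$ and $B$. This gives (ii) in finite volume, and a convergent subsequence of weights gives it in the limit.

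The spacing above $E$ in this sector is the infimum of $\mathcal E(f)/\mathrm{Var}f$. The variance refers to the probability $\psi(A)^2$, and

$$\mathcal E(f)=\langle f\psi,(H-E)f\psi\rangle=\tfrac12\sum_{A,e}j_e\,\psi(A)\psi(A+e)\,(\nabla_ef(A))^2,$$

where $\nabla_pf(A)=f(A+p)-f(A)$. Using (ii) twice,

$$2\,\mathrm{Var}f=\sum_{A,B,\mathcal M,\mathcal M'}w(A,B,\mathcal M)\,w(A,B,\mathcal M')\,(f(A)-f(B))^2 .$$

The union of $\mathcal M$ and $\mathcal M'$ consists of alternating cycles. Traverse them one after another, by a rule depending only on $(\mathcal M,\mathcal M')$. This lists the pairs as $p_1,p'_1,\dots,p_k,p'_k$, with $p_i\in\mathcal M$, $p_i'\in\mathcal M'$ and $k\le N/2$.

Put $A_i=A+p_1+\dots+p_i$ and define $B_i$ likewise, so that $A_k=B$. The set $d_i=\sum_{l\le i}(p_l+p'_l)$ is empty or a pair, because at most one cycle is unfinished. By (ii),

$$w(A,B,\mathcal M)\,w(A,B,\mathcal M')=w(A_i,B_i,\mathcal M)\,w(A_i+d_i,B_i+d_i,\mathcal M').$$

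Also $(f(A)-f(B))^2\le\frac N2\sum_{i<k}(\nabla_{p_{i+1}}f(A_i))^2$.

For fixed $\mathcal M,\mathcal M'$, the map $(A,B,i)\mapsto(A_i,B_i,p_{i+1},d_i)$ is injective. We may therefore sum freely over its image variables, and then over the pairings:

$$2\,\mathrm{Var}f\le\frac N2\sum_{A,p,d}(\nabla_pf(A))^2\,\psi(A)\psi(A+d)\sum_B\psi(B)\psi(B+d).$$

The last sum is at most one by the Cauchy–Schwarz inequality. There are at most $N^2$ choices of $d$. By (i),

$$2\,\mathrm{Var}f\le\frac{N^3}{2\gamma}\sum_{A,p}\psi(A)^2(\nabla_pf(A))^2 .$$

Finally join the two sites of $p$ by a lattice path of at most $n$ edges, and add these edges to $A$ one at a time. Every intermediate set $A'$ differs from $A$ by at most a pair. So $\psi(A)^2\le\gamma^{-2}\psi(A')\psi(A'+e)$ at each step.

Cauchy–Schwarz along the path costs a factor $n$, and there are at most $N^2$ pairs $p$. Thus $\mathrm{Var}f\le CN^5n\gamma^{-3}\mathcal E(f)$. ∎

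**Lemma 4.** There is $c_1>0$ such that:

(a) always $\gamma\ge e^{-Cn}$;

(b) if $\Delta\le c_1n^{-4}$, then $\gamma\ge cn^{-6}$;

(c) if $\lambda=1$, then $\gamma\ge cn^{-32}$.

*Proof.* We use repeatedly the Griffiths inequality $G^+(x,z)\ge G^+(x,y)G^+(y,z)$.

(a) Neighboring sites of the free end have correlation at least $c$. Chain this along a path.

(b) Write $G(w,t)$ for the cylinder correlation at displacement $(w,t)$. It has the spectral form

$$G(w,t)=N^{-1}\sum_ke^{ik\cdot w}\int e^{-Et}\,d\nu_k(E),\qquad\nu_k\ge0 .$$

The measure $\nu_0$ has an atom of mass $m^2/N\ge1$ at $E=\Delta$. For $k\neq0$ the infrared bound gives $\int E^{-1}d\nu_k\le Cn^2$. These momenta therefore contribute at most $Cn^2/t$ in absolute value.

Let $x,y$ lie above the layer $t=0$, and let $\bar y$ be the mirror image of $y$. Conditionally on this layer the two halves are independent. Hence $G(x,y)-G(x,\bar y)$ is the mean conditional covariance of $\sigma_x$ and $\sigma_y$. By the Ding–Song–Sun inequality it is at most $G^+(x,y)$.

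Take $x$ at height $1/\Delta$ and $y$ at height $2/\Delta$. For any transverse positions, and $c_1$ small,

$$G^+(x,y)\ge\frac{e^{-1}-e^{-3}}N-Cn^2\Delta\ge\frac1{4N}.$$

By (5), with $\kappa t$ replaced by $\Delta t$, and by translation invariance, each site of the free end has correlation at least $e^{-1}/N$ with some point at height $1/\Delta$. It has correlation at least $e^{-2}/N$ with some point at height $2/\Delta$. Multiplying the three bounds gives $\gamma\ge cN^{-3}$.

(c) By (b) we may assume $\Delta>c_1n^{-4}$. The reflection argument that follows is used for percolation in [18].

Fix $1\le r\le n/4$. Let $G_L$ be the correlation with the center in the free box $[-r,r]^2\times[-L,L]$, and put $\Phi(L)=\sum_{w,\pm}G_L(w,\pm L)$. Then

$$\Phi(L)+g_0\sum_e\int_{-L}^LG_L(u_e,t)\,dt\ge1,\tag{9}$$

where $e$ runs over the edges leaving the square and $u_e$ is the inner end of $e$. To see this, take $g>g_0$ and $\tau$ small. By Proposition 1 the lattice susceptibility is infinite. The Simon–Lieb sum over the bonds leaving the box, with weights $\tanh K_e$, is therefore at least one. Let $\tau\to0$ and then $g\downarrow g_0$.

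The box embeds in the cylinder, so $\Phi(L)\le2Ne^{-\Delta L}$. Let $L$ be the least positive integer with $\Phi(L)<1/2$. Then $L\le Cn^5$.

By (9) and the symmetry of the square, some point of the face $x=r$ has $G_L\ge cn^{-6}$. Reflect the box in that face. The centers of the two boxes, which are $2r$ apart, have correlation at least $cn^{-12}$.

Some point of the bottom face has $G_L\ge cn^{-2}$. For $L=1$ this follows from a single line. For $L>1$ it follows from $\Phi(L-1)\ge1/2$, since extending a line by one time unit costs at most a factor $e^{-2}$.

Place both boxes on the free end of the half-cylinder. Two end sites at distance $2r$ along an axis then have correlation at least $cn^{-16}$. Any two sites are joined by at most two such steps and two single edges. ∎

## V. Behavior of the Critical Amplitude Ratios

*Proof of Theorem 2.* At $T_c$ we have $\tau\to0$ as $\varepsilon\to0$. Otherwise $K_z$ would stay bounded while $K_x,K_y\to0$, and the Simon–Lieb inequality would give a finite susceptibility.

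Apply Proposition 1 just above and just below $T_c$. Since $\tau$ and $g$ are continuous in $T$, at $T_c$ we obtain

$$g=g_0(\lambda)\big(1+O(\tau^2)\big).\tag{10}$$

Now $\tau g=\varepsilon K_z$ and $e^{-2K_z}=\tanh\tau$. It follows that $\tau$ is of order $\varepsilon\ln(1/\varepsilon)$ and that

$$2K_ze^{2K_z}=\frac{2g_0}{\varepsilon}\big(1+O(\tau^2)\big).$$

Since $0<zW'(z)<1$, the theorem follows. ∎

*Proof of Theorem 1.* Apply Lemma 2 with $(g',\lambda')=(g_0(\lambda),\lambda)$. By (10), $\rho\le C\varepsilon^2\ln^2\varepsilon$.

If $\Delta>c_1n^{-4}$, the last assertion of Lemma 2 gives (2), even with $n^{18}$ in place of $n^{68}$. Otherwise Lemmas 3 and 4(b) give $\delta\ge cn^{-29}$, and (8) gives (2). Lemmas 3 and 4(a) give (3).

For (4), take $(g',\lambda')=(g_0(1),1)$. By the Griffiths inequalities, $g_0(\lambda)$ lies between $g_0(1)$ and $g_0(1)/\lambda$. Thus $\rho\le C(\varepsilon^2\ln^2\varepsilon+|\lambda-1|)$. Lemmas 3 and 4(c) give $\delta\ge cn^{-107}$, and (8) gives (4). ∎

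Exchanging the $x$ and $y$ axes gives $g_0(1/\lambda)=\lambda g_0(\lambda)$, and hence $R_i^0(n,\lambda)=R_i^0(n,1/\lambda)$. The inversion symmetry seen approximately in [1] is therefore exact for the limiting ratios.

The third ratio of [1] is $A_s/A_f$, where $A_s=n\kappa$ and $A_f$ is fitted from $f_{n-1}$ and $f_n$. The factor omitted in (1) cancels from $A_f$. By (10) and the bound on $\|H_\tau-H\|$, both $A_s/\tau$ and $A_f/\tau$ converge with error $O(\tau^2)$ at fixed $n$. So does their ratio, whenever the limiting denominator is nonzero.

## VI. Conclusions

The quasi-one-dimensional universality found for $n\le4$ in [1] has been proved for all widths $n\ge3$, at the exact critical temperature and with an explicit rate. The width may diverge together with the anisotropy. For example, at $J_x=J_y$ both ratios are within $O(\varepsilon\ln^2\varepsilon)$ of values independent of $\varepsilon$, uniformly for $n\le\varepsilon^{-1/224}$. For $R_2$ the same holds at every $J_y/J_x$, uniformly for $n\le\varepsilon^{-1/68}$. The bounds of Theorem 3 hold with no restriction on width or anisotropy.

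The powers of $n$ have not been optimized and are too large for numerical use. For $R_1$ at a fixed $\lambda\neq1$, the range obtained is only logarithmic in $1/\varepsilon$. We have not proved that the ratios converge, or stay away from zero, as $n\to\infty$ at fixed $\varepsilon$, and no new numerical estimates are given.

## Appendix: Comparison of Discrete and Continuous Time

Here we prove Proposition 1. By monotonicity it suffices to consider $g$ near $g_0$.

Take a finite spatial box and a time interval $[0,L]$, where $L\ge1$ is a multiple of $\tau$. Divide the interval into cells of length $\tau$. Let $\mu_0$ put mass $\tau/2$ at both ends of each cell, and put $\mu_\alpha=(1-\alpha)\mu_0+\alpha\,dt$ for $0\le\alpha\le1$.

Under a measure $\mathbb P$, place Poisson *cuts* on each time line at rate $e^{-\theta}$, with $|\theta|\le1$. Place Poisson *bridges* across each edge $e$ with intensity $2e^\theta j_e\mu_\alpha$. Let $k$ be the number of clusters and put $d\phi=2^kd\mathbb P/\mathcal Z$. This random-cluster measure satisfies the FKG inequality, where adding bridges and removing cuts count as increasing [11].

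Fix points $x,y$ at grid times, and let $\mathcal A$ be the event that they are connected. Then $\phi(\mathcal A)$ is their spin correlation. At $\alpha=\theta=0$ the spin model is the lattice model, with half-strength bonds in the end layers. At $\alpha=1$ it is the continuous model with coupling $ge^{2\theta}$, after a rescaling of time. We show that, uniformly in the volume and in $x,y$,

$$|\partial_\alpha\phi(\mathcal A)|\le C\tau^2\big(\partial_\theta\phi(\mathcal A)+\phi(\mathcal A)\big).\tag{A1}$$

**Cancellation within a cell.** Put $F=2^k(1_{\mathcal A}-\phi(\mathcal A))/\mathcal Z$, so that $\mathbb EF=0$. The perturbation formula for Poisson processes [19] gives

$$\partial_\alpha\phi(\mathcal A)=\sum_e2e^\theta j_e\int\mathbb EF(\omega+b_{e,t})\,\big(dt-\mu_0(dt)\big),$$

where $b_{e,t}$ is an added bridge. Consider the contribution of one edge $e=uv$ and one cell $I$. Let $\zeta$ consist of the cuts on $u,v$ and the bridges touching $u,v$ in the interior of $I$.

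If $\zeta$ has no cut, then $F(\omega+b_{e,t})$ does not depend on $t\in I$, and the contribution vanishes.

Suppose that $\zeta$ is a single cut, at distance $r$ from the start of $I$. Then $F(\omega+b_{e,t})$ has one value $F_-$ before the cut and another value $F_+$ after it, and neither depends on $r$. The integral over the cell is $(r-\tau/2)(F_--F_+)$. Its mean vanishes because $r$ is uniform.

So only $|\zeta|\ge2$ contributes, and $\mathbb E[2^{|\zeta|};\,|\zeta|\ge2]\le C\tau^2$. Let $\phi^{\zeta,b}$ be the measure with $\zeta$ and the added bridge imposed. Each cut or bridge changes $k$ by at most one, and $\mathbb P(\zeta=\emptyset)\ge c$. Hence

$$\big|\mathbb E[F(\omega+b)\mid\zeta]\big|\le C2^{|\zeta|}\,|\phi^{\zeta,b}(\mathcal A)-\phi(\mathcal A)|.$$

The contribution of $(e,I)$ is therefore at most

$$C\tau^3\sup_{\zeta,b}|\phi^{\zeta,b}(\mathcal A)-\phi(\mathcal A)|.\tag{A2}$$

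**Bound by a local influence.** Choose a unit interval $I^+$ with $I\subset I^+\subset[0,L]$. Let $U=\{u,v\}$, and let $U^+$ be $U$ together with its neighbors. Define two events.

* $\mathcal W$: there is no cut on $U^+\times I^+$, and every edge touching $U$ has a bridge in $I^+$.
* $\mathcal F$: no bridge touches $U\times I^+$, and each of $u,v$ has a cut in $I^+$.

Both have probability at least $c$ under $\phi$, again because each cut or bridge changes $2^k$ by at most a factor two.

Conditioning on $\mathcal W$ contracts $U^+\times I^+$ to a point. If $x,y\notin U\times I^+$, conditioning on $\mathcal F$ has the same effect on $\mathcal A$ as deleting $U\times I^+$. By the Griffiths inequalities, both $\phi^{\zeta,b}(\mathcal A)$ and $\phi(\mathcal A)$ then lie between $\phi(\mathcal A|\mathcal F)$ and $\phi(\mathcal A|\mathcal W)$.

Let $Y_{e,I}$ be the number of bridges touching $U\times I^+$ minus the number of cuts on $U^+\times I^+$. Both $Y_{e,I}-1_{\mathcal W}$ and $Y_{e,I}-1_{\mathcal F^c}$ are increasing. FKG gives

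$$\phi(\mathcal A|\mathcal W)-\phi(\mathcal A|\mathcal F)=\frac{\mathrm{Cov}(1_{\mathcal A},1_{\mathcal W})}{\phi(\mathcal W)}+\frac{\mathrm{Cov}(1_{\mathcal A},1_{\mathcal F^c})}{\phi(\mathcal F)}\le C\,\mathrm{Cov}(1_{\mathcal A},Y_{e,I}).$$

Each cut or bridge is counted in at most $C/\tau$ of the variables $Y_{e,I}$. Moreover $\partial_\theta\phi(\mathcal A)$ is the covariance of $1_{\mathcal A}$ with the total number of bridges minus cuts. By FKG once more, the terms (A2) for these pairs $(e,I)$ sum to at most $C\tau^2\partial_\theta\phi(\mathcal A)$.

There remain at most $C/\tau$ pairs for which $U\times I^+$ contains $x$ or $y$. For these, the supremum in (A2) is at most $\phi(\mathcal A|\mathcal W)\le C\phi(\mathcal A)$. This proves (A1).

**Integration.** Integrate (A1) along the lines $\theta=\pm C\tau^2\alpha$. This gives

$$e^{-C\tau^2}\phi_{1,-C\tau^2}(\mathcal A)\le\phi_{0,0}(\mathcal A)\le e^{C\tau^2}\phi_{1,C\tau^2}(\mathcal A),$$

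where the subscripts are $(\alpha,\theta)$. The bounds survive the infinite-volume limit.

Moving a point by a time $t$ changes a continuous-time correlation by at most a factor $e^{C|t|}$, by the Griffiths inequality. So its sum over grid times is finite exactly when its time integral is finite. Summing over $y$ proves Proposition 1. ∎
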